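# Scaling functions for all overlap sums of the weakly disordered one dimensional Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The joint distribution of the overlap sums of eigenfunctions of the Anderson chain is derived in the limit of weak disorder. The modes are drawn at random from a region whose size is of the order of the localization length $\xi$. An overlap sum of four eigenfunctions is of order $\xi^{-1}$ if its indices are paired and of order $\xi^{-2}$ otherwise. In the second case, which includes three and four different indices, the scaling function is an explicit mixture of Gaussians. The result is proved for the infinite chain, with no restriction on the energies, and for products of any number of eigenfunctions. It gives the statistics of the couplings of the Nonlinear Schrödinger Equation (NLSE) in a weak random potential.

## 1 Introduction

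This paper determines the weak disorder limit of the distribution of the coefficients that couple the localized modes of the NLSE in a random potential [1],

$$i\partial_t\psi=H_0\psi+\beta|\psi|^2\psi,\qquad H_0\psi(x)=-\psi(x+1)-\psi(x-1)+\varepsilon(x)\psi(x),\quad x\in\mathbb Z. \tag{1}$$

We write the potential as

$$\varepsilon(x)=\sqrt{8/\xi}\;\omega_x, \tag{2}$$

where the $\omega_x$ are i.i.d. and bounded, with a bounded density, mean $0$ and variance $1$. For the uniform distribution on $[-W/2,W/2]$ this gives $\xi=96/W^2$, the usual weak disorder localization length.

Almost surely $H_0$ has an orthonormal basis of real, exponentially decaying eigenfunctions $u_n$ with simple eigenvalues $E_n$ [2]. We give the $u_n$ independent random signs. We label them by their centers $x_n=\sum_x x\,u_n^2(x)$, so that $\dots\le x_{-1}<0\le x_0\le x_1\le\dots$, with ties broken by energy. The substitution $\psi=\sum_n c_n e^{-iE_nt}u_n$ turns (1) into

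$$i\partial_tc_{m_1}=\beta\sum_{m_2,m_3,m_4}V_{m_1}^{m_2,m_3,m_4}e^{it\Phi}c^*_{m_2}c_{m_3}c_{m_4}, \tag{3}$$

with overlap sums and total phases

$$V_{m_1}^{m_2,m_3,m_4}=\sum_xu_{m_1}u_{m_2}u_{m_3}u_{m_4},\qquad \Phi=E_{m_1}+E_{m_2}-E_{m_3}-E_{m_4}. \tag{4}$$

Michaely and Fishman [3] studied these quantities numerically for $25\lesssim\xi\lesssim103$. They proposed the scaling variables $\xi V_0^{0,0,0}$, $\xi V_0^{0,1,1}$ and $\xi^{3/2}V_0^{0,0,1}$. For three or four different indices they found no scaling and fitted an exponential dependence on $\xi$.

For a single mode much is known. The distribution of the inverse participation ratio at fixed energy is due to Fyodorov and Mirlin [4]. Building on the diffusion limit of the transfer matrices [5], Rifkind and Virág [6] proved that on a chain of length comparable to $\xi$ the envelope of an eigenfunction is the exponential of a Brownian motion with drift. Dumaz and Labbé obtained this shape for the white noise potential at high energy [7] and for the stochastic Dirac operator on the line [8].

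For several modes the closest work is that of Ponomarev and Silvestrov [9]. They argued heuristically that $V\sim\xi^{-1}$ when momentum is conserved to within $1/\xi$, and that $V\sim\xi^{-2}/\Delta k$ for a larger mismatch $\Delta k$. They also had the idea, used below, of averaging over the Fourier components of the potential that do not shape the envelopes. A strongly non-Gaussian distribution was seen numerically in [10], and Krimer and Flach [11] estimated the mean of $|V|$ by perturbation theory and numerically. We know of no earlier derivation of a limit law for an overlap sum of more than one mode.

Our purpose is to prove such a law, jointly for all overlap sums. Convergence of the envelopes is not enough, because an unpaired sum is smaller by a factor $\xi$ than the sum of the absolute values of its terms. The theorem and the resulting scaling functions are presented in Sec. 2, and the total phase is treated in Sec. 3. The proof occupies Sec. 4. Its scope is discussed in Sec. 5.

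## 2 Scaling of the overlap sums for weak disorder

Given the potential, we draw $p$ labels $m_1,\dots,m_p$ independently, in one of two ways.

- **Ensemble A.** The label $m_j$ is uniform among the integers in $\xi I_j$, where $I_1,\dots,I_p$ are fixed bounded open intervals.
- **Ensemble B.** The label $m_j$ equals $n$ with probability $u_n^2(0)$. These are the weights with which a packet launched at the origin excites the modes.

A *pattern* is a sequence $\mathbf j=(j_1,\dots,j_r)$ with values in $\{1,\dots,p\}$, and its overlap sum is

$$V_{\mathbf j}=\sum_x\prod_{l=1}^r u_{m_{j_l}}(x).$$

The pattern is *paired* if each $j$ occurs in it an even number $2\nu_j$ of times. The sums (4) have $r=4$.

To describe the limit, let $k_1,\dots,k_p$ be independent and uniform on $(0,\pi)$. Let $B_1,\dots,B_p$ be independent two-sided standard Brownian motions, and define probability densities

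$$\hat\rho_j(t)\propto\exp\Big(\frac{2B_j(t)}{\sin k_j}-\frac{2|t|}{\sin^2k_j}\Big). \tag{5}$$

In ensemble B put $\rho_j=\hat\rho_j$. In ensemble A let $\rho_j$ be the translate of $\hat\rho_j$ whose center $\int t\rho_j\,dt$ is an independent uniform point of $I_j$.

Let $Z_a$, $a\in\mathbb Z^p$, be further two-sided Brownian motions with $\mathbb E|Z_a(t)|^2=|t|$. Here $Z_0$ is real, the others are isotropic complex, and they are independent apart from the relation $Z_{-a}=\bar Z_a$.

For $\sigma\in\{\pm1\}^r$ put $a(\sigma)=\sum_l\sigma_le_{j_l}$, where $e_j$ are the unit vectors of $\mathbb Z^p$, and

$$q_\sigma=\sum_l\sigma_lk_{j_l},\qquad g_\sigma=-\frac1{4\sin(q_\sigma/2)}\sum_{l=1}^r\frac1{\sin(q_\sigma/2-\sigma_lk_{j_l})}. \tag{6}$$

**Theorem.** *In both ensembles the following limits hold in distribution as $\xi\to\infty$, jointly for all $j$ and any finite set of patterns. The energies and centers satisfy $E_{m_j}\to-2\cos k_j$ and $x_{m_j}/\xi\to\int t\rho_j\,dt$. For a paired pattern,*

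$$\xi^{r/2-1}V_{\mathbf j}\to Y_{\mathbf j}=2^{-r/2}\prod_j\binom{2\nu_j}{\nu_j}\int\prod_j\rho_j^{\nu_j}\,dt. \tag{7}$$

*For every other pattern,*

$$\xi^{r/2}V_{\mathbf j}\to Y_{\mathbf j}=2^{(3-r)/2}\sum_\sigma g_\sigma\int\prod_l\rho_{j_l}^{1/2}\,dZ_{a(\sigma)}. \tag{8}$$

As a check, $r=2$ gives $Y_{11}=1$ and $Y_{12}=0$, as orthonormality requires. For $r=1$ one finds $g_\sigma=1/(E+2)$, in agreement with the exact identity $(E+2)\sum u=\sum\varepsilon u$. We now specialize to $r=4$.

### 2.1 The case of paired indices

Equation (7) gives

$$\xi V_{1111}\to\frac32\int\rho_1^2\,dt,\qquad \xi V_{1122}\to\int\rho_1\rho_2\,dt. \tag{9}$$

These have the first two scalings proposed in [3]. By Brownian scaling the first limit is $1/\sin^2k_1$ times a variable independent of $k_1$. It is thus the band average of a fixed energy law, as suggested in [3], and we claim no novelty for it.

### 2.2 Distribution of $V_{1112}$

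Given the wave numbers and envelopes, (8) is Gaussian. Hence for every unpaired pattern

$$\xi^2V_{\mathbf j}\to G\,\Big(\Gamma_{\mathbf j}\int\rho_{j_1}\rho_{j_2}\rho_{j_3}\rho_{j_4}\,dt\Big)^{1/2},\qquad \Gamma_{\mathbf j}=\frac12\sum_a\Big(\sum_{\sigma:\,a(\sigma)=a}g_\sigma\Big)^2, \tag{10}$$

where $G$ is an independent standard Gaussian. With $S_n^\pm=\sin\frac{nk_1\pm k_2}2$,

$$\Gamma_{1112}=\frac1{16}\sum_\pm\left[\frac1{(S_3^\pm)^2}\Big(\frac3{S_1^\pm}+\frac1{S_3^\mp}\Big)^2+\frac9{(S_1^\pm)^2}\Big(\frac1{S_3^\pm}-\frac1{S_1^\mp}\Big)^2\right]. \tag{11}$$

In particular $\xi^{3/2}V_{1112}\to0$ in probability. In these ensembles the exponent $3/2$ must be replaced by $2$.

### 2.3 Distribution for three or four different indices

Equation (10) also gives the scaling functions of $V_{1123}$ and $V_{1234}$. For the latter,

$$\Gamma_{1234}=\frac1{32}\sum_{\sigma}\frac1{\sin^2(q_\sigma/2)}\Big(\sum_{l=1}^4\frac1{\sin(q_\sigma/2-\sigma_lk_l)}\Big)^2. \tag{12}$$

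The exponent $2$ is exact for every unpaired pattern. Indeed $\Gamma_{\mathbf j}\ge g_{++++}^2$, and near the point where all $k_j=\pi/2$ we have

$$|g_{++++}|\ge c/|q_{++++}-2\pi|.$$

So $g_{++++}$ is a nonzero rational function of the $e^{ik_j/2}$, and the limit (10) is almost surely nonzero.

Near the same point the integral in (10) exceeds a positive constant with probability bounded below. Therefore $\mathbb P(|Y_{\mathbf j}|>y)\ge c/y$ for large $y$. The scaling function has an infinite absolute mean, so the root mean square of $V$ does not measure its typical size.

The distribution is also self-averaging. Let $F$ be bounded and continuous, and average $F(\xi^2V_{m_1}^{m_2,m_3,m_4})$ over all $m_1,\dots,m_4\in\xi I$ in a single realization. By the theorem with $p=8$, the first two moments of this average tend to $\mathbb EF(Y_{1234})$ and $\mathbb E[F(Y_{1234})F(Y_{5678})]$. The two variables are independent, since they involve different envelopes and different $Z_a$. The average therefore converges in probability to $\mathbb EF(Y_{1234})$.

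## 3 The total phase for weak disorder

The theorem gives, jointly with (10),

$$\Phi\to-2(\cos k_1+\cos k_2-\cos k_3-\cos k_4). \tag{13}$$

This limit has characteristic function $J_0(2y)^4$, variance $8$ and fourth cumulant $-24$, so the Gaussian fitted in [3] is only an approximation. The marginal law (13) is elementary. What the theorem adds is the joint law of the two random quantities in (3): $\Phi$ and $\xi^2V$ depend on the same four wave numbers, through (13) and through (5), (10) and (12).

## 4 Derivation of the scaling functions

Until Sec. 4.5 we fix $k_1,\dots,k_p\in(0,\pi)$ such that $k_1,\dots,k_p,\pi$ are rationally independent. Constants may depend on these numbers and on the law of $\omega_x$, but not on $\xi$, which is large.

### 4.1 Slow amplitudes and summation by parts

Let $k$ be one of the $k_j$. Consider a real solution of $H_0u=Eu$ with $E=-2\cos(k+\mu/\xi)$ and $|\mu|\le1$. We call this range of energies the *window* of $k$. Define $\zeta$ by

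$$u(x)=2\,\mathrm{Re}\,\zeta(x),\qquad u(x-1)=2\,\mathrm{Re}\big(e^{-ik}\zeta(x)\big).$$

The eigenvalue equation becomes

$$\zeta(x+1)=e^{ik}\big[\zeta(x)-i\eta_x(\zeta(x)+\bar\zeta(x))\big], \tag{14}$$

where

$$\eta_x=\frac{\varepsilon(x)-E-2\cos k}{2\sin k}=\frac{\varepsilon(x)}{2\sin k}-\frac\mu\xi+O(\xi^{-2}).$$

The slow amplitude is

$$f(t)=\sqrt{2\xi}\,e^{-ikx}\zeta(x),\qquad x=\lfloor\xi t\rfloor. \tag{15}$$

For $b\in\mathbb Z$ and $t\in[b,b+1]$, let $T_b(t,\mu)$ be the real-linear map $f(b)\mapsto f(t)$. It has determinant $1$.

We will use the Riemann–Lebesgue lemma in the following form. If $F_\xi$ is constant on the cells $[x/\xi,(x+1)/\xi)$ and $F_\xi\to F$ in $L^1$, then

$$\frac1\xi\sum_xe^{iqx}F_\xi(x/\xi)\to\mathbf 1_{q\in2\pi\mathbb Z}\int F\,dt. \tag{16}$$

Now take an unpaired pattern and solutions $u_1,\dots,u_r$, with $u_l$ in the window of $k_{j_l}$. Write $\zeta^+=\zeta$, $\zeta^-=\bar\zeta$ and $\zeta^\sigma=\prod_l\zeta_l^{\sigma_l}$, and similarly $f^\sigma$. Then $\prod_lu_l=\sum_\sigma\zeta^\sigma$. Every $a(\sigma)$ has an odd coordinate, so $q_\sigma\notin2\pi\mathbb Z$ and we can define

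$$P(x)=\sum_\sigma\frac{\zeta^\sigma(x)}{e^{iq_\sigma}-1}.$$

The key identity is

$$\prod_lu_l(x)=P(x+1)-P(x)+\sum_\sigma\Big[g_\sigma\varepsilon(x)+\frac{c_\sigma\omega_x^2+c'_\sigma(\mu)}\xi+O(\xi^{-3/2})\Big]\zeta^\sigma(x), \tag{17}$$

where $c_\sigma$ is a constant and $c'_\sigma$ is linear in $\mu=(\mu_1,\dots,\mu_r)$.

To prove it, insert (14) into $P(x+1)$. The result is a linear combination of the $\zeta^\sigma(x)$ with coefficients polynomial in the $\eta$'s. The terms of order zero in $P(x+1)-P(x)$ add up to $\prod_lu_l$. The terms of first order in $\varepsilon$ are

$$-i\varepsilon\sum_\sigma d(q_\sigma)\sum_l\frac{\sigma_l}{2\sin k_{j_l}}\big(\zeta^\sigma+\zeta^{\sigma^l}\big),\qquad d(q)=\frac{e^{iq}}{e^{iq}-1}=\frac12-\frac i2\cot\frac q2,$$

where $\sigma^l$ is $\sigma$ with its $l$-th sign reversed. The coefficient of $-\varepsilon\zeta^\sigma$ is therefore

$$\sum_l\frac{\sigma_l}{4\sin k_{j_l}}\Big[\cot\frac{q_\sigma}2-\cot\Big(\frac{q_\sigma}2-\sigma_lk_{j_l}\Big)\Big]=g_\sigma.$$

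The remaining terms have the form stated in (17).

Let $U_b(\mu)$ be $\xi^{r/2}$ times the last term of (17), summed over $\lfloor\xi b\rfloor\le x<\lfloor\xi(b+1)\rfloor$. It is a real $r$-linear form in $f_1(b),\dots,f_r(b)$. For eigenfunctions $P$ vanishes at infinity, so

$$\xi^{r/2}\sum_x\prod_lu_l(x)=\sum_bU_b(\mu)\big[f_1(b),\dots,f_r(b)\big]. \tag{18}$$

**Lemma 1.** *The suprema of $\|T_b\|$ and $\|U_b\|$ over $t$ and $\mu$ have expectations bounded uniformly in $b$ and $\xi$. As $\xi\to\infty$, these maps converge jointly in distribution, uniformly in $t$ and $\mu$. For $k=k_j$, the limit of $T_b$ is the flow of*

$$df=i\mu f\,dt-i\kappa\,(f\,dZ_0+\bar f\,dZ_{-2e_j}),\qquad\kappa=\sqrt2/\sin k_j. \tag{19}$$

*The limit of $U_b$ is*

$$2^{(3-r)/2}\sum_\sigma g_\sigma\int_b^{b+1}f^\sigma\,dZ_{a(\sigma)}. \tag{20}$$

*Proof.* By the martingale central limit theorem, the partial sums of $\xi^{-1/2}\omega_xe^{i(a\cdot k)x}$ converge jointly to the $Z_a$. Their covariances follow from (16) and rational independence. For $a\ne0$, the partial sums of $\xi^{-1}e^{i(a\cdot k)x}$ and of $\xi^{-1}\omega_x^2e^{i(a\cdot k)x}$ tend to zero and have bounded variation on each block.

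We apply the Kurtz–Protter theorems [12, Theorems 2.2 and 5.4] in this form. Suppose that martingales with bounded expected quadratic variation, and processes of bounded variation, converge jointly to continuous limits. Then the solutions of linear equations driven by them converge jointly with them, and so do the integrals of polynomials in these solutions. By (14), (15) and (17), this gives (19) and (20) for any finite set of values of $\mu$.

The matrix entries of $T_b$ and $U_b$ are entire in $\mu$. For complex $|\mu_l|\le2$, the Burkholder and Gronwall inequalities bound every moment of $\sup_t\|T_b\|$. Orthogonality of martingale increments then bounds $\mathbb E\|U_b\|^2$. Cauchy's formula turns these into bounds on the expected suprema over $|\mu_l|\le1$ of the maps and their $\mu$-derivatives. This gives the first assertion and the uniformity. ∎

Uniformity matters because the energy and initial data of an eigenfunction depend on the whole potential. It lets us substitute these data after taking the limit.

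### 4.2 Localization uniformly in the disorder

**Lemma 2.** *With the sum running over the modes in the window of $k$,*

$$\mathbb E\sum_n|f_n(0)|\,|f_n(b)|\le Ce^{-c|b|}.$$

*Proof.* The tools are the weak disorder expansion in Prüfer variables [13] and spectral averaging [14].

*Step 1: negative moments.* Let $M_n$ be a product of $n$ consecutive transfer matrices at an energy $E$ close to $-2\cos k$. We claim that for every unit vector $v$,

$$\mathbb E|M_n^{\pm1}v|^{-1}\le Ce^{-cn/\xi},\qquad\mathbb E|M_n^{\pm1}v|^{-2}\le Ce^{Cn\xi^{-3/2}}. \tag{21}$$

In this step only, take $k$ to be the exact wave number of $E$, so that $\mu=0$. Put $\theta=\arg\zeta$ and $\delta=\mathbb E\eta_x^2=2/(\xi\sin^2k)$. One step of (14) multiplies $|\zeta|^2$ by $1-2\eta\sin2\theta+4\eta^2\cos^2\theta$. On average it therefore multiplies $|\zeta|^{-\alpha}$ by $1+\delta Q(\theta)+O(\xi^{-3/2})$, where

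$$Q(\theta)=-2\alpha\cos^2\theta+\tfrac12\alpha(\alpha+2)\sin^22\theta.$$

The angular mean is $\bar Q=\alpha(\alpha-2)/4$. Since $e^{2ik}$ and $e^{4ik}$ stay away from $1$, a uniformly bounded trigonometric polynomial $y$ solves $y(\theta+k)-y(\theta)=\bar Q-Q(\theta)$. One step then multiplies the conditional mean of $|\zeta|^{-\alpha}(1+\delta y(\theta))$ by $1+\delta\bar Q+O(\xi^{-3/2})$.

Iterating with $\alpha=1,2$ gives (21) for $M_n$. Reflection of the lattice gives it for $M_n^{-1}$.

*Step 2: distribution of the direction.* For $N\ge n=\lfloor\xi^{3/2}\rfloor$ and any arc $J$ of length $O(\xi^{-1/2})$ in the projective line,

$$\mathbb P(M_Nv\in J)\le C\xi^{-1/2}. \tag{22}$$

By conditioning on the first $N-n$ matrices we may take $N=n$. Let $v'$ be an independent uniform unit vector. The direction of $M_nv'$ has density $\pi^{-1}\mathbb E|M_n^{-1}w|^{-2}\le C$ at $w$.

The sine of the angle between $M_nv$ and $M_nv'$ is at most $|M_nv|^{-1}|M_nv'|^{-1}$. By (21) and Cauchy–Schwarz, its square root has mean at most $Ce^{-c\sqrt\xi}$. So the angle exceeds $\xi^{-1/2}$ with probability $o(\xi^{-1/2})$, and (22) follows.

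*Step 3: averaging over one site.* Restrict $H_0$ to $[-N,N]$. Let $\Lambda$ be an open interval of length $O(1/\xi)$ containing the window, and let $u^\pm_E$ be the solutions vanishing at $\pm(N+1)$. Put $R(x)=(u(x)^2+u(x+1)^2)^{1/2}$.

Fix $x\ge0$ and let $F(E)$ be the ratio $R(x)/R(0)$ for $u^+_E$. It depends only on the potential at positive sites. Conditioning on the sites beyond $x$ and using (21) gives $\mathbb EF(E)\le Ce^{-cx/\xi}$.

An eigenvalue satisfies $dE_n/d\varepsilon(0)=u_n^2(0)$. Apart from finitely many exceptions, $E$ is an eigenvalue exactly when $\varepsilon(0)$ equals

$$\varepsilon_*(E)=E+\frac{u_E^+(1)}{u_E^+(0)}+\frac{u_E^-(-1)}{u_E^-(0)}.$$

Let $\varrho$ be the density of $\varepsilon(0)$. Averaging over $\varepsilon(0)$ and changing variables gives

$$\mathbb E\sum_{E_n\in\Lambda}u_n^2(0)\frac{R_n(x)}{R_n(0)}=\int_\Lambda\mathbb E\big[\varrho(\varepsilon_*(E))F(E)\big]\,dE.$$

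Here $\varrho\le C\xi^{1/2}$, and its support lies in an interval of length $O(\xi^{-1/2})$. By (22), the average of $\varrho(\varepsilon_*(E))$ over the negative sites is at most $C$. The right side is thus at most $C\xi^{-1}e^{-cx/\xi}$.

The same bound holds with site $1$ in place of site $0$. Since $R_n(0)$ and $R_n(1)$ are comparable,

$$R_n(0)R_n(x)\le u_n^2(0)\frac{R_n(x)}{R_n(0)}+Cu_n^2(1)\frac{R_n(x)}{R_n(1)}.$$

Hence $\mathbb E\sum_{E_n\in\Lambda}|u_n(0)u_n(x)|\le C\xi^{-1}e^{-cx/\xi}$.

This sum is the total variation on the open set $\Lambda$ of a spectral measure that converges weakly as $N\to\infty$. By lower semicontinuity and Fatou's lemma, the bound holds on $\mathbb Z$. Translation invariance and the inequality $|f(t)|\le C\sqrt\xi\,(|u(x)|+|u(x-1)|)$ complete the proof. ∎

### 4.3 The modes of the limiting equation

The Itô corrections of the two noise terms in (19) cancel, so (19) may be read in the Stratonovich sense. The substitution $h=e^{i\kappa Z_0}f$ gives

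$$dh=i\mu h\,dt+\kappa\,\bar h\circ dX_j,\qquad dX_j=-ie^{2i\kappa Z_0}\,dZ_{-2e_j}. \tag{23}$$

Given $Z_0$, the $X_j$ are independent standard complex Brownian motions, so they are also independent unconditionally. Moreover $|h|=|f|$ and $h(0)=f(0)$. The common noise $Z_0$ therefore affects neither the envelopes nor the values at the origin.

A *limit mode* is a pair $(\mu,f)$ with $|\mu|\le1$, where $f$ solves (19) on $\mathbb R$ and $\int|f|^2=1$. We identify $f$ with $-f$, and use the real inner product $(f,f')=\mathrm{Re}\int\bar ff'$.

The next lemma is the known Brownian shape [6–8] in the form we need. We include a proof, which adapts the change of variables used in [6].

**Lemma 3.** *Distinct limit modes of (19) are orthogonal. For measurable $F\ge0$, with sums over the limit modes,*

$$\mathbb E\sum|f(0)|^2F(\mu,|f|^2)=\frac1\pi\int_{-1}^1\mathbb EF(\mu,\hat\rho_j)\,d\mu, \tag{24}$$

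$$\mathbb E\sum F(\mu,|f|^2)=\frac1\pi\int_{-1}^1\int_{\mathbb R}\mathbb EF(\mu,\hat\rho_j^{\,s})\,ds\,d\mu, \tag{25}$$

*where $\hat\rho_j^{\,s}$ is the translate of $\hat\rho_j$ with center $s$. In (24), $|f(0)|^2$ may be replaced by $2(\mathrm{Re}f(0))^2$.*

*Proof.* Solutions $h,h'$ of (23) with parameters $\mu,\mu'$ satisfy

$$\frac d{dt}\mathrm{Im}(\bar hh')=(\mu'-\mu)\,\mathrm{Re}(\bar hh'). \tag{26}$$

By continuity this holds almost surely for all solutions at once. If both are square integrable on a half line, $\mathrm{Im}(\bar hh')$ tends to zero at its infinite end. So for each $\mu$ such a solution is unique up to a real factor, and limit modes with different $\mu$ are orthogonal.

For fixed $\mu$ and $\theta=\arg h$, Itô's formula gives

$$d\log h=(i\mu+\kappa^2/2)\,dt+\kappa e^{-2i\theta}dX_j.$$

Thus $\theta$ is a Brownian motion with drift on the circle, and $\log|h|$ is a Brownian motion whose drift and variance are both $1/\sin^2k_j$. Running $\theta$ in its uniform stationary state produces a solution $h^-_\mu$ on $t\le0$ whose squared modulus has the law of the right side of (5). Reflection produces an independent solution $h^+_\mu$ on $t\ge0$ with the same property.

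Let $\mathcal A$ be the set of $\mu$ for which square integrable solutions $h_\mu^\pm$ exist on both half lines. We have just shown that it contains each fixed $\mu$ almost surely. Normalize them by $|h^\pm_\mu(0)|=1$ and put

$$D(\mu)=\|h_\mu^-\|^2+\|h_\mu^+\|^2,\qquad\Theta(\mu)=\arg h_\mu^-(0)-\arg h_\mu^+(0)\pmod\pi.$$

Let $\rho^\mu$ be the density equal to $|h_\mu^\pm|^2/D(\mu)$ on the two half lines. For fixed $\mu$ it has the law of $\hat\rho_j$.

By (26), $\Theta$ is Lipschitz on each closed set $\{D\le M\}$. If $\mu'\to\mu$ within this set, then $h^\pm_{\mu'}\to h^\pm_\mu$ locally uniformly, with suitable signs, and hence weakly in $L^2$. So (26) shows that the derivative of $\Theta$ along this set is $D$. The area formula for Lipschitz maps, with $M\to\infty$, gives

$$\int_0^\pi\sum_{\mu:\,\Theta(\mu)=\alpha}\frac{F(\mu,\rho^\mu)}{D(\mu)}\,d\alpha=\int_{\mathcal A}F(\mu,\rho^\mu)\,d\mu.$$

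Multiplying $X_j$ by $e^{2i\alpha}$ on $t>0$ preserves its law, shifts $\Theta$ by $-\alpha$, and leaves $D$ and $\rho^\mu$ unchanged. The expectation of the inner sum is therefore independent of $\alpha$. At $\alpha=0$ that sum runs over the limit modes, with $1/D=|f(0)|^2$. This proves (24).

Multiplying $X_j$ by $e^{2i\alpha}$ on the whole line multiplies each $f(0)$ by $e^{i\alpha}$. Averaging over $\alpha$ proves the last assertion. For (25), insert $1=\int|f(t)|^2dt$, apply (24) at each point $t$ by stationarity, and change variables from $t$ to the center. ∎

### 4.4 Convergence of the modes and their overlap sums

Let $\chi\ge0$ be continuous and supported in $(-1,1)$, with $\int\chi=1$. Let $0\le\tau\le1$ be continuous and zero near $0$. Let $0\le\phi_j\le1$ be continuous with compact support in $I_j$. To a mode in the window of $k_j$ we assign the weight

$$w_j(n)=\chi(\mu_n)\,\tau(|f_n(0)|)\times\begin{cases}\phi_j(x_n/\xi)&\text{in ensemble A},\\ 2(\mathrm{Re}f_n(0))^2=\xi u_n^2(0)&\text{in ensemble B}.\end{cases}$$

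Limit modes get the same weights, with $\int t|f|^2dt$ in place of $x_n/\xi$.

Let $\Psi\ge0$ be a bounded continuous function of the energies, the rescaled centers and finitely many rescaled overlap sums. We average it over the signs of the modes and put

$$\Sigma_\xi(k)=\sum_{n_1,\dots,n_p}\Psi\prod_jw_j(n_j).$$

**Lemma 4.** *The sums $\Sigma_\xi(k)$ and $\sum_nw_j(n)$ converge jointly in distribution to the corresponding sums over limit modes. In the limit $\Sigma(k)$, the energies are $-2\cos k_j$, the paired overlap sums are (7) with $\rho_j=|f_j|^2$, and the unpaired ones are (20) with the integral extended over $\mathbb R$.*

*Proof. Step 1: a coupling.* By Lemmas 1 and 2, the variable

$$K_\xi=\sum_{j,b}e^{c|b|/2}\sum_{n\text{ in window }j}|f_n(0)||f_n(b)|+\sum_b\frac{\sup\|T_b\|+\sup\|U_b\|}{1+b^2}$$

has bounded expectation. The suprema include the finitely many windows and patterns.

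Every sequence $\xi\to\infty$ thus has a subsequence along which $K_\xi$, the $T_b$, the $U_b$ and $\omega$ converge jointly in law. By Skorokhod's theorem we may assume almost sure convergence. It suffices to prove convergence of the sums for a fixed outcome, with constants depending on that outcome.

*Step 2: limits of lattice modes.* In each window, boundedness of $K_\xi$ gives

$$\sum_n|f_n(0)|\sup_{[b,b+1]}|f_n|\le Ce^{-c|b|/4}. \tag{27}$$

Since $u_n^2\le2|f_n|^2/\xi$, we have $\|f_n\|^2\ge1/2$. Summing (27) over $b$ therefore gives $\sum_n|f_n(0)|\le C$.

List the modes in decreasing order of $|f_n(0)|$, padding the list with zeros if it is finite. The $i$-th mode has $|f_i(0)|\le C/i$. Pass to a further subsequence along which all $\mu_i$ and $f_i(0)$ converge. Each $f_i$ then converges locally uniformly to a solution $f_i^\infty$ of (19).

Call $i$ *surviving* if $f_i^\infty\ne0$. For surviving $i$, (27) gives $|f_i(t)|\le C_ie^{-c|t|/4}$ uniformly in large $\xi$. By (16), the inner products and rescaled centers of these modes converge to those of the $f_i^\infty$. The surviving $f^\infty_i$ are therefore orthonormal limit modes.

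*Step 3: no limit mode is missed.* Let $(\mu,f)$ be a limit mode with $|\mu|<1$. Let $u$ be the lattice solution with the same $\mu$ and $f(0)$, and $E$ its energy. Let $\vartheta_L$ equal $1$ on $[-L,L]$, vanish outside $[-2L,2L]$, and be linear in between. Put $\varphi(x)=\vartheta_L(x/\xi)u(x)$. Then

$$\limsup_{\xi\to\infty}\ \xi\|(H_0-E)\varphi\|\le C/L.$$

Energies outside the window are at distance at least $c(1-|\mu|)/\xi$ from $E$. For large $\xi$, the modes of the window therefore satisfy

$$\sum_i(\varphi,u_i)^2\ge\|\varphi\|^2-C/L^2.$$

Since $|(\varphi,u_i)|\le C_L|f_i(0)|\le C_L'/i$, dominated convergence and (16) give

$$\sum_i(\vartheta_Lf,f_i^\infty)^2\ge\|\vartheta_Lf\|^2-C/L^2.$$

Letting $L\to\infty$ gives $\sum_i(f,f_i^\infty)^2\ge1$. By the orthogonality in Lemma 3, $f=\pm f_i^\infty$ for exactly one $i$.

*Step 4: the overlap sums.* Choose one surviving mode in each window. For a paired pattern,

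$$\xi^{r/2-1}V_{\mathbf j}=2^{-r/2}\xi^{-1}\sum_x\sum_\sigma e^{iq_\sigma x}f^\sigma(x/\xi).$$

By (16), only the $\prod_j\binom{2\nu_j}{\nu_j}$ terms with $a(\sigma)=0$ remain in the limit, which gives (7).

For an unpaired pattern use (18). Each term converges because $U_b$ converges uniformly in $\mu$. The $b$-th term is bounded by $C(1+b^2)e^{-c|b|/4}$, so the series converges to the sum of the limits (20).

The cutoff $\tau$ leaves only boundedly many indices $i$, and it eventually removes those that do not survive. The weighted sums therefore converge. By Step 3 their limits do not depend on the further subsequence. ∎

It remains to identify the law of the unpaired limits. The limit modes are measurable with respect to $\mathcal F=\sigma(Z_0,Z_{2e_1},\dots,Z_{2e_p})$. Each $a(\sigma)$ has an odd coordinate, so the $Z_{a(\sigma)}$ are independent of $\mathcal F$. Given $\mathcal F$, the integrals (20) are thus Wiener integrals. They remain so when $\mathcal F$-measurable parameters and initial data are substituted, by continuity in these data.

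Write $f_j=|f_j|e^{i\theta_j}$, so that $f^\sigma=e^{ia(\sigma)\cdot\theta}\prod_l|f_{j_l}|$. Given $\mathcal F$, replacing each $dZ_a$ by $e^{ia\cdot\theta}dZ_a$ preserves the joint law of these noises. Hence for each $p$-tuple of limit modes, the conditional joint law of the unpaired sums is (8) with $\rho_j=|f_j|^2$.

We now apply Lemma 3 to each of the independent $X_j$. As $\tau\uparrow1$ on $(0,\infty)$ and $\phi_j\uparrow\mathbf 1_{I_j}$, monotone convergence gives

$$\int_{(0,\pi)^p}\mathbb E\,\Sigma(k)\,dk\ \uparrow\ \ell\;\mathbb E\Psi_\infty. \tag{28}$$

Here $\Psi_\infty$ is $\Psi$ evaluated at the limits in the theorem, and $\ell$ equals $\prod_j|I_j|$ in ensemble A and $1$ in ensemble B.

### 4.5 Summation over the band

As in [6], we integrate over the positions of the windows. Almost every $k\in(0,\pi)^p$ satisfies our assumption of rational independence. For every mode,

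$$\xi\int_0^\pi\chi(\mu_n)\,dk_j\le1, \tag{29}$$

because $\mu_n=\xi(\arccos(-E_n/2)-k_j)$. Modes with $|E_n|\ge2$ are given weight zero.

For ensemble A we first relate labels to centers. Let $\mathcal N(I)$ be the number of modes with $x_n\in\xi I$. Translation invariance and completeness give

$$\mathbb E\#\{n:x_n\in[0,1)\}=\sum_x\mathbb E\sum_nu_n^2(x)\mathbf 1_{x_n\in[0,1)}=\mathbb E\sum_nu_n^2(0)=1.$$

So $\mathbb E\mathcal N(I)/\xi\to|I|$. By (29), with weights built from the interval $I$,

$$\mathcal N(I)/\xi\ge\int_0^\pi\min\Big(M,\sum_nw_1(n)\Big)\,dk_1.$$

By Lemma 4 with $p=2$, the integrands at almost every pair of wave numbers are asymptotically independent. They are bounded, so the integral converges in $L^2$ to a constant. By (25), this constant increases to $|I|$ as $M\to\infty$ and the cutoffs are removed. Together with the convergence of the mean, this proves $\mathcal N(I)/\xi\to|I|$ in probability.

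Apply this to intervals with an endpoint at $0$. It gives an event $\Omega_\xi$, of probability tending to $1$, on which every mode with $x_n/\xi\in\operatorname{supp}\phi_j$ has its label in $\xi I_j$. In ensemble B let $\Omega_\xi$ be the whole space. In both ensembles, (29) yields

$$\mathbb E\Psi\ge\frac{1+o(1)}\ell\int_{(0,\pi)^p}\mathbb E\big[\mathbf 1_{\Omega_\xi}\Sigma_\xi(k)\big]\,dk.$$

Lemma 4, Fatou's lemma and (28) now give $\liminf\mathbb E\Psi\ge\mathbb E\Psi_\infty$. The same inequality for $\sup\Psi-\Psi$ gives the matching upper bound. In particular no probability is lost at the band edges, at the band center or at resonant wave numbers. This proves the theorem. ∎

## 5 Summary and Discussion

All overlap sums of the weakly disordered Anderson chain were shown to have a joint scaling limit, given by (7) and (8). For four eigenfunctions the scaling variable is $\xi V$ when the indices are paired and $\xi^2V$ otherwise. This proves the typical order of magnitude predicted in [9]. It also supplies the full distribution, the correlations between different sums, and scaling functions for three and four different indices. The case $r=2s+2$ covers the nonlinearity $|\psi|^{2s}\psi$ for integer $s$.

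The theorem has two limitations. First, the labels are sampled, whereas [3] uses the consecutive labels $0,1,2,3$. The intervals $I_j$ may be arbitrarily short, and ensemble A describes the bulk of the terms in (3). We expect fixed labels to obey the same law with all centers at $0$, but this needs control of the centers on the lattice scale and is not proved here.

Second, the convergence is in distribution, without a rate, and it does not determine moments. According to the estimates of [9], a fraction of order $1/\xi$ of the unpaired sums has size $1/\xi$. Such rare terms would account for the root mean square of order $\xi^{-3/2}$ seen in [3], and they are consistent with the heavy tail found in Sec. 2.3.
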